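\documentclass[oneside,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\MM}{M}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{cor*}{Corollary}

\begin{document}

\title{Tits indices over semilocal rings via Brauer classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

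\begin{abstract}
We give a short proof of the classification of Tits indices and anisotropic
kernels over connected semilocal rings. The list of indices is read off from
the Brauer classes attached to the vertices of the Dynkin diagram, with no
preliminary combinatorial classification. We also realize all indices of
inner exceptional type by explicit constructions valid in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The possible indices of simple algebraic groups over fields were listed by
Tits~\cite{Tits66}; details of the proof were supplied
in~\cite{Selb,Tits88,Tits90}. Petrov and Stavrova~\cite[Theorem~3]{PS}
extended the classification to connected semilocal rings and determined, for
every index, which anisotropic groups occur as its kernel. Their proof has
two stages. First, the relative root system is used to obtain a symmetry
condition on subdiagrams of the extended Dynkin diagram, and all diagrams
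satisfying it are enumerated. Then Tits algebras, constructed by descent of
Weyl modules, are computed type by type for each surviving candidate.

Here we prove the same theorem without the first stage. Every vertex $i$ of
the Dynkin diagram of a group $G$ carries a Brauer class $b_i$. It vanishes
if $i$ is circled, and otherwise it is the corresponding class of the
anisotropic kernel (Theorem~\ref{thm:levi}). On the other hand, anisotropy
restricts these classes in types $A$, $C$ and $D_5$ (\S\,\ref{sec:restr}).
Our main observation is that these restrictions already force the whole list.
One computation treats all classical types (Theorem~\ref{thm:cl}), and the
exceptional indices are found in half a page (Theorem~\ref{thm:exc}). The
classification uses no relative root system, extended diagram or Weyl module,
and the opposition involution occurs only once, for one parabolic subgroup
of~$E_6$.

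The ingredients are known, and we reprove them. Theorem~\ref{thm:levi} is
essentially \cite[Theorem~2]{PS}, and over fields its first part goes back
to~\cite{Tits71}. We obtain that part from one commutative diagram, and
follow~\cite{PS} for the second. The obstructions in types $A$ and $C$ serve
in~\cite{PS} to remove the candidates left after the first stage. The special
role of $A$, $C$ and $D_5$ was found by Tits~\cite[4.4.1]{Tits90}, who showed
that these are the types without anisotropic strongly inner forms; see also
Ofek~\cite{Ofek}.

The last section is not needed for the classification. It proves the
existence theorem \cite[Theorem~4]{PS} by constructions in the spirit
of~\cite{Tits90}, in place of canonical dimension and the $J$-invariant.

\section{Semisimple group schemes}\label{sec:prel}

We collect the structure theory that we need; ``Exp.'' refers to~\cite{SGA}.
The base $S$ is a connected scheme, cohomology is fppf, and vertices, simple
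roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as
in~\cite{Bu}. Central isogenies do not affect parabolic subgroups, so we
classify simply connected groups only.

A quasi-split simply connected group $G_{qs}$ is given by a Dynkin diagram
$D$, a subgroup $\Gamma\le\Aut(D)$ and a connected Galois covering
$\tilde S/S$ with group $\Gamma$. Let $T$ be its standard maximal torus and
$Z$ its center. The characters of $T$ over $S$ are the $\Gamma$-invariant
weights. For $i\in D$ let $S_i$ be the quotient of $\tilde S$ by the
stabilizer of $i$; then $\omega_i$ and $\alpha_i$ are defined over $S_i$.

By a \emph{form} of $G_{qs}$ we mean an oriented inner form, that is, a
simply connected semisimple group whose Dynkin scheme is identified with that
of $G_{qs}$. Forms are classified by $\HH^1(S,G_{qs}^{ad})$, and every simply
connected semisimple group is a form of a unique $G_{qs}$
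(Exp.~XXIV 1.11, 3.11, 3.12.1).

Let $J\subseteq D$ be $\Gamma$-stable and put $I=D\setminus J$. The vertices
in $J$ are called \emph{circled}. Let $L\le G_{qs}$ be the standard Levi
subgroup with diagram $I$; the corresponding parabolic subgroups are said to
have \emph{cotype} $J$. The derived group $H_{qs}$ of $L$ is quasi-split and
simply connected. We write $\lambda'$ for the restriction of a weight
$\lambda$ to $T\cap H_{qs}$. Thus $\omega'_j=0$ for $j\in J$, while the
$\omega'_i$, $i\in I$, are the fundamental weights of $H_{qs}$.

Triples consisting of a form $G$, a parabolic subgroup of cotype $J$ and a
Levi subgroup of the latter are classified by $\HH^1(S,L/Z)$
(Exp.~XXVI 3.21). The images of such a class in $\HH^1(S,G^{ad}_{qs})$ and
$\HH^1(S,H^{ad}_{qs})$ define $G$ and the derived group $H$ of the Levi
subgroup. We then say that $H$ is a \emph{$J$-kernel} of $G$.

Now let $S=\Spec R$ be semilocal, so that each $S_i=\Spec R_i$ is connected
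and semilocal too. A group is \emph{anisotropic} if it has no proper
parabolic subgroup. Every parabolic subgroup has a Levi subgroup, and it is
minimal if and only if the corresponding $H$ is anisotropic
(Exp.~XXVI 2.3, 1.20). Pairs formed by a minimal parabolic subgroup and one
of its Levi subgroups are conjugate under $G(R)$ (Exp.~XXVI 5.7, 1.8). The
resulting triple $(D,\Gamma,J)$ is the \emph{Tits index} of $G$, and $H$ is
its \emph{anisotropic kernel}.

Finally, a simply connected group is a product of Weil restrictions of simple
groups, one for each $\Gamma$-orbit of components of its diagram
(Exp.~XXIV \S\,5). Parabolic subgroups decompose accordingly, so the product
is anisotropic if and only if all these simple groups are. A component is of
\emph{inner type} if its stabilizer in $\Gamma$ acts on it trivially. The
forms of $\SL_d$ are the groups $\SL_1(A)$, where $A$ is an Azumaya algebra
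of degree $d$, and their parabolic subgroups are the stabilizers of flags of
direct summands of the right module $A$.

\section{Tits algebras}

Recall from~\cite[Ch.~IV]{Gir} that a central extension
$1\to X\to Y\to Y/X\to1$ has a functorial boundary map
$\HH^1(S,Y/X)\to\HH^2(S,X)$. A class lifts to $\HH^1(S,Y)$ if and only if its
boundary vanishes, and $\HH^1(S,X)$ acts transitively on the lifts.

Let $t_G\in\HH^2(S,Z)$ be the boundary of the class of a form $G$. For a
$\Gamma$-invariant weight $\lambda$ and a vertex $i$ put
$$
\beta_G(\lambda)=(\lambda|_Z)_*\,t_G\in\HH^2(S,\Gm),\qquad
b_i(G)=\beta_{G_{S_i}}(\omega_i)\in\HH^2(S_i,\Gm).
$$
The map $\beta_G$ is additive, commutes with base change and vanishes on the
root lattice. The sum of the weights in the orbit of $\omega_i$ is the norm
of the character $\omega_i$, so $\beta_G$ sends it to
$\cores_{S_i/S}b_i(G)$.

We regard $\Br(S)$ as a subgroup of $\HH^2(S,\Gm)$. If $Z$ acts through
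$\lambda$ on a representation $V$ of $G_{qs}$, functoriality for
$G_{qs}\to\GL(V)$ shows that $\beta_G(\lambda)$ is the class of the twist of
$\End(V)$. This is the usual Tits algebra, an Azumaya algebra of degree
$\rk V$. In particular, $\beta_{\SL_1(A)}(\omega_k)=k[A]$.

\begin{thm}\label{thm:levi}
Let $H$ be a form of $H_{qs}$.
\begin{enumerate}
\item If $H$ is a $J$-kernel of $G$, then
$\beta_G(\lambda)=\beta_H(\lambda')$ for every $\Gamma$-invariant weight
$\lambda$. Consequently, $b_j(G)=0$ for $j\in J$, and $b_i(G)=b_i(H)$ for
$i\in I$.
\item The group $H$ is a $J$-kernel of some form $G$ of $G_{qs}$ if and only
if for all $j\in J$
\begin{equation}\tag{$*_j$}
\beta_{H_{S_j}}(\alpha'_j)=0.
\end{equation}
If $\Pic(S_j)=0$ for all $j\in J$, then $G$ is unique up to isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the following morphisms of central extensions, written as columns:
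$$
\xymatrix@R=16pt{
Z\ar[d]&Z\ar@{=}[l]\ar[r]\ar[d]&\Cent(L)\ar[d]&\Cent(H_{qs})\ar[l]\ar[d]\\
G_{qs}\ar[d]&L\ar[l]\ar@{=}[r]\ar[d]&L\ar[d]&H_{qs}\ar[l]\ar[d]\\
G_{qs}^{ad}&L/Z\ar[l]\ar[r]&H_{qs}^{ad}&H_{qs}^{ad}.\ar@{=}[l]
}
$$
Let $c\in\HH^2(S,\Cent(L))$ be the boundary of the class of $H$ in the third
column. By the last two columns, $c$ is the image of $t_H$. Hence
$\lambda_*c=\beta_H(\lambda')$.

{\bf 1.} Here $G$ and $H$ come from one class in $\HH^1(S,L/Z)$. By the first
three columns, $c$ is also the image of $t_G$, so
$\lambda_*c=\beta_G(\lambda)$. The last assertion is the case
$\lambda=\omega_i$ over $S_i$.

{\bf 2.} We must lift the class of $H$ along $L/Z\to H_{qs}^{ad}$. The kernel
$X=\Cent(L)/Z$ is cut out in $T/Z$ by the $\alpha_i$, $i\in I$. Its character
group therefore has the basis $\alpha_j$, $j\in J$, permuted by $\Gamma$.
Thus
$$
X\simeq\prod_{j\in J/\Gamma}\Res_{S_j/S}\Gm,\qquad
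\HH^k(S,X)\simeq\prod_{j\in J/\Gamma}\HH^k(S_j,\Gm).
$$
The obstruction to lifting is the image of $c$ in $\HH^2(S,X)$, and its
components are the left sides of $(*_j)$. The lift is unique if
$\HH^1(S,X)=0$.
\end{proof}

In the rest of the paper $S=\Spec R$ is connected and semilocal. The Picard
groups then vanish, and \S\,\ref{sec:prel} gives the following.

\begin{cor*}
Passing to the anisotropic kernel is a bijection from the isomorphism classes
of forms of $G_{qs}$ of index $(D,\Gamma,J)$ to those of anisotropic forms of
$H_{qs}$ satisfying $(*_j)$ for all $j\in J$.
\end{cor*}

\section{Restrictions on anisotropic groups}\label{sec:restr}

The \emph{index} $\ind e$ of $e\in\Br(R)$ is the least degree of an Azumaya
algebra in the class $e$. An algebra of that degree is called \emph{minimal}.
The first part of the next lemma is due to DeMeyer~\cite{DeM}. The second is
due to Gabber~\cite[Ch.~II]{Ga}; we use the argument of Antieau and
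Williams~\cite{AW}.

\begin{lem}\label{lem:A}
Let $E$ be a minimal algebra of class $e$ and degree $d$.
\begin{enumerate}
\item Every Azumaya algebra $A$ of class $e$ is isomorphic to some
$\MM_k(E)$, and $\SL_1(A)$ is anisotropic if and only if $k=1$.
\item Every prime divisor of $d$ divides the order of $e$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf 1.} The algebras of class $e$ are the $\End_E(N)$, where $N$ is a
nonzero finitely generated projective $E$-module. The degree of $\End_E(N)$
is $(\rk_RN)/d$, so $\rk_RN\ge\rk_RE$ by minimality. Modulo the Jacobson
radical of $R$ the algebra $E$ is a finite product of simple algebras, so
there $N$ maps onto $E$. By projectivity and Nakayama's lemma this map lifts
to a surjection $N\to E$, which splits. By induction on the rank, $N$ is
free. Hence $A\simeq\MM_k(E)$, and $A$ has a proper nonzero direct summand
exactly when $k>1$.

{\bf 2.} Let $p$ be a prime not dividing the order of $e$, and let $p^a$ be
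the largest power of $p$ dividing $d$. Choose $s>0$ with $sp^ae=e$. The Tits
algebra of $\SL_1(E)$ for the representation
$(\bigwedge^{p^a}R^d)^{\otimes s}$ has class $e$ and degree
$\binom{d}{p^a}^s$. This degree is prime to $p$, and it is divisible by $d$
by the first part.
\end{proof}

\begin{lem}\label{lem:CD}
A group $H$ of type $C_m$, $m\ge2$, with $\beta_H(\omega_1)=0$ is split.
A group $H$ of inner type $D_5$ with $\beta_H=0$ is not anisotropic.
\end{lem}

\begin{proof}
In type $C_m$ the weight $\omega_1$ identifies the center with $\mu_2$, and
$\HH^2(R,\mu_2)$ embeds in $\HH^2(R,\Gm)$ because $\Pic(R)=0$. So $t_H=0$,
and $H$ comes from an $\Sp_{2m}$-torsor, that is, from a regular alternating
form. The underlying module is free, and any basis vector lies in a
hyperbolic plane. By induction the form is hyperbolic, and $H$ is split.

In type $D_5$, Theorem~\ref{thm:levi} makes $H$ a $\{1\}$-kernel of a group
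of inner type $E_6$. The opposite parabolic subgroup has the same Levi
subgroup, but its cotype is $\{6\}$ (Exp.~XXVI 4.3.1, 4.3.2). If $H$ were
anisotropic, these would be two non-conjugate minimal parabolic subgroups.
\end{proof}

\section{Tits indices}\label{sec:ind}

By \S\,\ref{sec:prel} we may assume that $D$ is connected. As usual, the
order of $\Gamma$ is written as a left superscript. If $\Gamma\ne1$, put
$R'=R_i$ for a vertex $i$ moved by $\Gamma$. This is a connected \'etale
extension of $R$, cubic for ${}^3D_4$ and ${}^6D_4$ and quadratic otherwise.
We abbreviate $\Res_{R'/R}$ and $\cores_{R'/R}$ to $\Res$ and $\cores$. All
kernels below are simply connected, and the Galois action on their diagrams
is the one induced from $D$. By the Corollary, each of them belongs to
exactly one form with the given index.

\begin{thm}[{\bf classical types}]\label{thm:cl}
Let $G$ be of one of the six types below, and let $d=\ind b_1(G)$. Then
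$J=\Gamma\cdot\{d,2d,\dots,rd\}$ for some $r\ge0$, up to the interchange of
$n-1$ and $n$ in type ${}^1D_n$, and the following restrictions hold:
$$
\begin{array}{ll}
{}^1A_n\colon&(r+1)d=n+1;\\
{}^2A_n\colon&d\mid n+1,\quad 2rd\le n+1;\\
B_n\colon&d=1,\quad r\le n;\\
C_n\colon&d=2^k\mid 2n,\quad rd\le n,\quad r=n\text{ if }d=1;\\
{}^1D_n\colon&d=2^k\mid 2n,\quad rd\le n,\quad rd\ne n-1;\\
{}^2D_n\colon&d=2^k\mid 2n,\quad rd\le n-1,\quad d\le2\text{ if }rd=n-1.
\end{array}
$$
For such $r$ and $d$, the anisotropic kernels are exactly the groups
$\SL_1(E)^r\times H_0$, where $E$ is a minimal $R$-algebra of degree $d$ and
$H_0$ is an anisotropic group as in the table, with $m=n-rd$. In type
${}^2A_n$ one takes instead $E$ over $R'$, the group
$(\Res\SL_1(E))^r\times H_0$, and $m=n-2rd$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l}
\text{\rm Type}&m&H_0&\text{\rm Condition}\\ \hline
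{}^1A_n&&\SL_1(E)&\text{\rm none}\\ \hline
{}^2A_n&\ge2&{}^2A_m&\beta_{(H_0)_{R'}}(\omega_1)=[E]\\
&1&\SL_1(A),\ \deg A=2&[A_{R'}]=[E]\\
&0&1&\text{\rm none }(d=1)\\
&-1&1&\cores[E]=0\\ \hline
B_n&\ge0&B_m\quad(B_1=A_1,\ B_0=1)&\text{\rm none}\\ \hline
C_n&\ge2&C_m&\beta_{H_0}(\omega_1)=[E]\\
&1&\SL_1(E)&\text{\rm none }(d=2)\\
&0&1&2[E]=0\\ \hline
{}^1D_n&\ge4&{}^1D_m&\beta_{H_0}(\omega_1)=[E]\\
&3&\SL_1(A),\ \deg A=4&2[A]=[E]\\
&2&\SL_1(A)\times\SL_1(B),\ \deg A=\deg B=2&[A]+[B]=[E]\\
&0&1&2[E]=0\\ \hline
{}^2D_n&\ge4&{}^2D_m&\beta_{H_0}(\omega_1)=[E]\\
&3&{}^2A_3&\beta_{H_0}(\omega_2)=[E]\\
&2&\Res\SL_1(A),\ \deg A=2&\cores[A]=[E]\\
&1&1&[E_{R'}]=0
\end{array}
$$
\end{thm}

\begin{proof}
Let $\varepsilon_1=\omega_1,\varepsilon_2,\dots$ be the standard weights of
the natural representation $V$. Then
$\alpha_l=\varepsilon_l-\varepsilon_{l+1}$, except that $\alpha_n$ is
$\varepsilon_n$, $2\varepsilon_n$, $\varepsilon_{n-1}+\varepsilon_n$ in types
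$B$, $C$, $D$ respectively. In type ${}^2A_n$ we take $V$, the
$\varepsilon_i$ and their Brauer classes over $R'$.

The weights of $V$ are congruent modulo the root lattice, so $e=b_1(G)$ is
the class of an algebra of degree $\rk V$. Let $E$ be its minimal algebra. By
Lemma~\ref{lem:A}, $d$ divides $n+1$ in type $A$ and $2n$ in types $C$
and~$D$. In the latter two types $2e=0$, so $d$ is a power of $2$. In type
$B$ the weight $\varepsilon_1$ is a root, so $d=1$.

In type ${}^1D_n$, number the vertices so that $n-1\in J$ implies $n\in J$;
in type ${}^2D_n$ this is automatic. Let $j_1<\dots<j_r$ be the least
elements of the $\Gamma$-orbits in $J$. Put $j_0=0$, and in type ${}^1A_n$
also $j_{r+1}=n+1$. Call each interval $j_{k-1}<i\le j_k$ a \emph{block}. The
uncircled simple roots involving the $\varepsilon_i$ of this block are
precisely the $\varepsilon_l-\varepsilon_{l+1}$ with $j_{k-1}<l<j_k$. Hence
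every form $H$ of $H_{qs}$ has a corresponding factor $\SL_1(E_k)$, or
$\Res\SL_1(E_k)$ in type ${}^2A_n$, and these $\varepsilon'_i$ are the
weights of its natural representation. So
\begin{equation}\label{eq:block}
\deg E_k=j_k-j_{k-1},\qquad
\beta_H(\varepsilon'_i)=[E_k]\quad\text{for }j_{k-1}<i\le j_k.
\end{equation}
This includes blocks of length one, where the factor is trivial and
$\varepsilon'_i=0$.

Let $H$ be the anisotropic kernel of $G$. Theorem~\ref{thm:levi} gives
$[E_k]=\beta_G(\varepsilon_i)=e$, so $E_k\simeq E$ by Lemma~\ref{lem:A}.
Therefore $j_k=kd$ for all $k$. The restrictions on $rd$ follow from the
choice of the $j_k$. For $C_n$ with $d=1$ use Lemma~\ref{lem:CD}, and for
${}^2D_n$ note that $\gcd(n-1,2n)\le2$.

By the Corollary, it remains to write out $(*_{kd})$, $1\le k\le r$, when all
$E_k$ equal $E$. By~\eqref{eq:block} this condition holds at a vertex
separating two blocks, which settles ${}^1A_n$. In the other types let $H_0$
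be the remaining factor of $H$. For $r=0$ the table just repeats the
definition of $E$. For $r>0$ we check that it expresses $(*_{rd})$.

If $m\ge1$, the condition says that $[E]=\beta_{H_0}(\varepsilon'_{rd+1})$
over $R_{rd}$. In types $A$ and $C$ the weight $\varepsilon'_{rd+1}$ is the
first fundamental weight of $H_0$; for $C_n$ with $m=1$ this gives
$H_0\simeq\SL_1(E)$ by Lemma~\ref{lem:A}. In type $B$ it is a root of $H_0$.
In type $D$ it is $\omega_1$ for $m\ge4$, the weight $\omega_2$ of $A_3$ for
$m=3$, the sum of the two fundamental weights for $m=2$, and zero for $m=1$,
when $R_{rd}=R'$.

If $m=0$, then $\alpha'_{rd}$ is $2\varepsilon'_n$ or
$\varepsilon'_{n-1}+\varepsilon'_n$ in types $C$ and $D$, with class $2[E]$.
In types ${}^2A$ and $B$ we have $d=1$ and $H=1$. Finally, if $m=-1$, then
$R_{rd}=R$ and $-\alpha'_{rd}=\omega'_{rd-1}+\omega'_{rd+1}$ is a sum of two
conjugate weights, with class $-\cores[E]$.
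\end{proof}

\begin{thm}[{\bf exceptional types}]\label{thm:exc}
Let $G$ be of type ${}^3D_4$, ${}^6D_4$, $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$.
Then $G$ is anisotropic $(J=\emptyset)$, or quasi-split $(J=D)$, or has one
of the indices in the table. For each index the anisotropic kernels are
exactly the anisotropic groups $H$ in the last column.
{\small
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l|l}
\text{\rm Index}&J&\text{\rm Equations }(*_j)&H\\ \hline
{}^{3,6}D_{4,1}^{9}&2&\cores b_1=0&\Res\SL_1(A),\ \deg A=2,\ \cores[A]=0\\ \hline
{}^1E_{6,2}^{28}&1,6&b_3=b_5=0&{}^1D_4,\ \beta_H=0\\
{}^1E_{6,2}^{16}&2,4&b_3+b_5=0&\SL_1(A)^2,\ \deg A=3\\ \hline
{}^2E_{6,1}^{35}&2&b_4=0&{}^2A_5,\ \beta_H(\omega_3)=0\\
{}^2E_{6,1}^{29}&1,6&b_3=0&{}^2D_4,\ \beta_{H_{R'}}(\omega_3)=0\\
{}^2E_{6,2}^{16'}&1,2,6&b_3=0,\ b_4=0&
 {}^2A_3,\ \beta_{H_{R'}}(\omega_1)=0,\ \beta_H(\omega_2)=0\\
{}^2E_{6,2}^{16''}&2,4&\cores b_3=0&\Res\SL_1(A),\ \deg A=3,\ \cores[A]=0\\ \hline
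E_{7,1}^{78}&7&b_6=0&{}^1E_6,\ \beta_H=0\\
E_{7,1}^{66}&1&b_3=0&{}^1D_6,\ \beta_H(\omega_5)=0\\
E_{7,1}^{48}&6&b_5+b_7=0&{}^1D_5\times\SL_1(Q),\ \beta_H(\omega_4)=[Q]\\
E_{7,2}^{31}&1,6&b_3=b_5+b_7=0&
 {}^1D_4\times\SL_1(Q),\ \beta_H(\omega_1)=0,\ \beta_H(\omega_3)=[Q]\\
E_{7,3}^{28}&1,6,7&b_3=b_5=0&{}^1D_4,\ \beta_H=0\\
E_{7,4}^{9}&1,3,4,6&b_2+b_5=b_5+b_7=0&\SL_1(Q)^3\\ \hline
E_{8,1}^{133}&8&b_7=0&E_7,\ \beta_H=0\\
E_{8,1}^{91}&1&b_3=0&{}^1D_7,\ \beta_H=0\\
E_{8,2}^{78}&7,8&b_6=0&{}^1E_6,\ \beta_H=0\\
E_{8,2}^{66}&1,8&b_3=b_7=0&{}^1D_6,\ \beta_H=0\\
E_{8,4}^{28}&1,6,7,8&b_3=b_5=0&{}^1D_4,\ \beta_H=0\\ \hline
F_{4,1}^{21}&4&b_3=0&B_3,\ \beta_H=0
\end{array}
$$
}
Here $Q$ is an Azumaya algebra of degree $2$. In the third column
$b_i=b_i(H)$ is numbered as in $D$. In the last column the weights are those
of the first factor of $H$, in its own numbering.
\end{thm}

\begin{proof}
Put $b_i=b_i(G)$. Theorem~\ref{thm:levi} and Lemmas~\ref{lem:A}
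and~\ref{lem:CD} give three rules.
\begin{enumerate}
\item[(a)] If $b_i\ne0$, then $i\in I$.
\item[(b)] If $i$ is an end of a component of $I$ of inner type $A_{d-1}$,
then $\ind b_i=d$. In particular, $b_i\ne0$, and if a prime $p$ kills $b_i$,
then $d$ is a power of $p$.
\item[(c)] The $b_i$ do not all vanish on a component of $I$ of type $C_m$
(including $B_2$) or ${}^1D_5$.
\end{enumerate}
The relations among the $b_i$ used below are those among the $\omega_i$
modulo the root lattice.

\emph{Inner types with $\beta_G=0$.} This includes all groups of types $G_2$,
$F_4$ and $E_8$. By (b), $I$ has no component of type $A$. So every component
contains the multiple edge or the branch vertex, and $I$ is empty or
connected. By (c), the proper nonempty possibilities are: none in $G_2$; the
subdiagram $B_3$ in $F_4$; and in $E_n$ those of $D_4$, $D_6$, $D_7$, $E_6$,
$E_7$ that have rank less than $n$. Each is embedded in only one way and
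appears in the table.

\emph{Type ${}^1E_6$ with $\beta_G\ne0$.} The classes $b_1,b_3,b_5,b_6$ have
order $3$, so $J\subseteq\{2,4\}$. Rule (b) excludes $J=\{2\}$ and $J=\{4\}$,
which leave a component $A_5$ or $A_1$.

\emph{Type $E_7$ with $\beta_G\ne0$.} Here $b_2=b_5=b_7$ has order $2$ and
the other $b_i$ vanish. So $2,5,7\in I$, and only these vertices can be ends
of components of type $A$. If $3\in I$, this forces $4\in I$, so
$J\subseteq\{1,6\}$. If $3\in J$, it forces $1\in J$. Then $I$ has type
$A_5$, $A_3+A_1$ or $3A_1$, according as none, one or both of $4$, $6$ are
circled. By (b) the first case is impossible since $6$ is not a power of $2$,
and the second since one class cannot have both index $4$ and index $2$.

\emph{Type ${}^2E_6$.} All $b_i$ are killed by $3$, and $b_2=b_4=0$. By (b),
neither a single vertex nor $\{2,4\}$ is a component of $I$. If $4\in I$, it
follows that $3,5\in I$, so $J$ is a $\Gamma$-stable subset of $\{1,2,6\}$.
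If $4\in J$, it follows that $I$ is empty or equals $\{1,3,5,6\}$.

\emph{Types ${}^3D_4$ and ${}^6D_4$.} The orbits are $\{2\}$ and
$\{1,3,4\}$, and $I\ne\{2\}$ because $b_2=0$.

Thus the list of indices is complete. In every row, $-\alpha'_j$ is the sum
of the $\omega'_i$ over the uncircled neighbors $i$ of $j$. This gives the
third column, with a corestriction when the stabilizer of $j$ permutes these
neighbors. The last column restates the third. Where it says $\beta_H=0$, the
weights in the equations generate the weight lattice of $H$ modulo its root
lattice. For ${}^1E_{6,2}^{16}$ and $E_{7,4}^9$ the equations read $b_1=b_5$
and $b_2=b_5=b_7$, so the algebras are isomorphic by Lemma~\ref{lem:A}. The
Corollary finishes the proof.
\end{proof}

\section{Existence of indices}

Quadratic forms like those below are used in~\cite{Tits90,Ofek}. Twisting a
subgroup of maximal rank by a uniformizer is a device from Bruhat--Tits
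theory, cf.~\cite{BT,Tits90}. To check anisotropy we use the specialization
argument of Koll\'ar and Szab\'o~\cite[Appendix]{RY}.

\begin{thm}\label{thm:ex}
Let $F$ be a field. Every index of type ${}^1E_6$, $E_7$, $E_8$, $F_4$ or
$G_2$ allowed by Theorem~{\rm\ref{thm:exc}} is the index of a group over some
extension of $F$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:exc} it suffices to construct the anisotropic kernels.

\emph{Type $A$.} After extending $F$ we may assume that it has a Galois
extension with group $(\ZZ/6)^3$. Let $K_1,\dots,K_s$ be linearly disjoint
cyclic extensions of prime degree $p$, and let $x_1,\dots,x_s$ be
indeterminates. The tensor product of the cyclic algebras $(K_i,x_i)$ is a
division algebra, being a central localization of a twisted polynomial ring
over the field $K_1\cdots K_s$. Hence $K=F(x_1,x_2,x_3)$ has division algebras
of prime exponent and of degrees $2$, $8$, $3$ and $9$.

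\emph{Type $D$.} For $p=2$ put $Q_1=(K_1,x_1)$, $Q_2=(K_2,x_2)$ and
$Q_3=(K_1,x_2)$. Then $Q_1\otimes Q_2$ has index $4$, while
$Q_1\otimes Q_3\sim(K_1,x_1x_2)$ has index $2$. Let $n_i$ be the norm form of
$Q_i$ and let $a$ be an Albert form of $Q_1\otimes Q_2$. These forms are
anisotropic \cite[16.5]{KMRT} and have trivial discriminant, and their
Clifford invariants are $[Q_i]$ and $[Q_1]+[Q_2]$. Comparison of degrees in
$t$ and $u$ shows that the forms
$$
n_1\perp tn_1,\qquad a\perp ta,\qquad a\perp tn_1\perp un_2,\qquad
n_1\perp tn_3,\qquad a\perp tn_1
$$
are anisotropic over $K(t,u)$. Their spin groups have inner types $D_4$,
$D_6$, $D_7$, $D_4$, $D_5$. For each of them $\beta(\omega_1)=0$, and both
half-spin classes equal the Clifford invariant \cite[\S\,27]{KMRT}. This
invariant vanishes for the first three forms and has index $2$ for the last
two, as required.

\emph{The remaining types.} It suffices to find an anisotropic form $G$ with
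$\beta_G=0$ of each split simply connected group $G_0$ in the following
table.
$$
\begin{array}{c|cccccc}
G_0&G_2&B_3&F_4&E_6&E_7&E_8\\ \hline
k&2&2&2&4&2&2\\
M_0&\SL_2^2/\mu_2&\SL_2^3/\mu_2&\SL_3^2/\mu_3&\SL_3^3/\mu_3&
\SL_8/\mu_2&\SL_9/\mu_3
\end{array}
$$
Here $M_0=\SL_q^l/\mu_p$ is the subgroup containing $T$ whose diagram is the
extended Dynkin diagram with the vertex $k$ removed. Its roots are those
whose coefficient at $\alpha_k$ is divisible by $p$. To verify its isogeny
type, let $\sum c_i\alpha_i^\vee=0$, $c_0=1$, be the relation among the
coroots of the extended diagram. Then $c_k=p$, and the kernel of
$\SL_q^l\to M_0$ consists of the elements
$\prod_{i\ne k}\alpha_i^\vee(z^{c_i})$, $z\in\mu_p$. Every component has a
vertex with $c_i=1$, so $\mu_p$ is embedded diagonally, up to outer
automorphisms of the factors.

We have $\Cent(M_0)/\Cent(G_0)\simeq\mu_p$. Choose a direct factor
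$\mu\simeq\mu_N$ of $\Cent(M_0)$ that is not central in $G_0$. The roots
trivial on $\mu$ are then exactly those of $M_0$.

A division $K$-algebra $A$ of degree $q$ and exponent $p$ defines a
$\PGL_q$-torsor. It lifts to $\SL_q/\mu_p$, since the obstruction is
$p[A]=0$. Twisting by its diagonal image in $M_0$, we obtain groups
$\mu\le M\le G_1$, where $M$ is centrally isogenous to $\SL_1(A)^l$ and hence
anisotropic. Let $G$ be the twist of $G_1$ over $K(t)$ by the $\mu$-torsor
$\Spec K(y)$, $y^N=t$. Then $G$ is a twist of $G_0$ by an $M_0$-torsor, so
$\beta_G=0$.

Suppose that $G$ has a proper parabolic subgroup. It gives a
$\mu$-equivariant map from $\Spec K(y)$ to a projective variety of proper
parabolic subgroups of $G_1$. This map extends equivariantly to $\Spec K[y]$,
and its value at $y=0$ is a parabolic $K$-subgroup $P\ne G_1$ fixed by $\mu$.

Over $\bar K$, the Bruhat cell of $P$ consists of the subgroups $gP_0g^{-1}$,
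where $P_0\supseteq T$ is fixed and $g$ ranges over a product of root
subgroups. In these coordinates $T$ acts through the corresponding roots. As
$P$ is fixed by $\mu$, only roots of $M$ occur in its $g$. So $P$ is defined
by a nontrivial cocharacter of the maximal torus $gTg^{-1}$ of $M$. Since $M$
is semisimple, $P\cap M$ is a proper parabolic subgroup of $M$. It is defined
over $K$, a contradiction.
\end{proof}

\end{document}
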